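# Private Continual Release of Matching Size and Rank under Deletions, with Polylogarithmic Additive Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** When edges are both inserted and deleted, any edge-differentially private algorithm that continually releases the maximum matching size with purely additive error must incur polynomial error. In insertion-only streams, a small multiplicative error reduces the additive error to polylogarithmic. No constant-factor guarantee of this kind was known with deletions, where the best additive error for a stream of length $T$ was $\tilde O(T^{1/3})$.

We give an $(\varepsilon,\delta)$-private algorithm for fully dynamic streams on general graphs that releases a $(3+\eta)$-approximation of the matching size with polylogarithmic additive error, for every constant $\eta>0$. We obtain factor $3/2+\eta$ for the rank in any matroid, including the size of a spanning forest, and for matching in graphs of polylogarithmic degree. All of these follow from one theorem, which privately evaluates a stable summary of about $k$ bits with error polynomially smaller than $k$. The results are information-theoretic: the algorithms take exponential time.

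## 1 Introduction

Networks lose connections as well as gain them, and statistics published about a changing network can expose individual connections. The continual release model [DNPR10, CSS11] asks for a new answer after every update, with the whole sequence of answers differentially private [DMNS06].

For insertion-only streams, the maximum matching size can be released within a factor $1+\eta$ and polylogarithmic additive error [FHO21]. Epasto, Liu, Mukherjee and Zhou [ELMZ25] gave sublinear-space algorithms for this and other problems. They also proved that in fully dynamic streams, a purely additive estimate of the matching size or of the number of connected components has error $\Omega(\min\{\sqrt n,T^{1/4}\})$. They left the fully dynamic model as their main open direction. Raskhodnikova and Steiner [RS25] independently proved this lower bound, also for approximate privacy, and gave an upper bound of $\tilde O(\min\{n,T^{1/3}\})$.

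These results do not tell us what deletions cost, because the insertion-only algorithms have multiplicative error and the lower bounds forbid it. Indeed, Aryanfard, Henzinger, Saulpic and Sricharan [AHSS25] showed that purely additive error is polynomial even without deletions. The question that remains is this:

> Can the matching size of a fully dynamic graph be privately released within a constant factor and polylogarithmic additive error?

We show that it can. Our contributions are:

- a $(3+\eta)$-approximation of the matching size in general graphs;
- a $(3/2+\eta)$-approximation of matroid rank, and of the matching size in low-degree graphs;
- a general method for releasing nonlinear statistics under deletions.

### 1.1 Discarding Edges by Age

Our algorithms replace old edges with public synthetic data, trained to behave like them when combined with younger edges. Training leaks information about the younger edges, and the leak is too large only for edges of intermediate age. We discard those edges. Several copies of the algorithm discard different ranges of ages, so that each edge is kept by about two thirds of the copies. Some copy therefore keeps about two thirds of an optimal solution.

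### 1.2 Our Contributions

Call $\hat f$ a $(\gamma,\zeta)$-approximation of $f$ if $f/\gamma-\zeta\le \hat f\le f$. Our guarantees hold at all times simultaneously, with probability $1-\beta$, under event-level $(\varepsilon,\delta)$-privacy. Throughout,
$$\zeta=\left(\frac{\log(T|U|)\,\log(1/(\delta\beta))}{\varepsilon\eta}\right)^{O(1/\eta)},\tag{1}$$
where $U$ is the universe of items. For graphs, $|U|\le n^2$.

**Table 1.** Matching size, with the dependence on privacy parameters and on the constant $\eta$ suppressed.

| Model | Factor | Additive error | Reference |
|---|---|---|---|
| Insertion-only | $1+\eta$ | $O(\log^2 n)$ | [FHO21] |
| Insertion-only, arboricity $\le\tilde\alpha$, polylogarithmic space | $(1+\eta)(2+\tilde\alpha)$ | $O(\log^2 n)$ | [ELMZ25] |
| Insertion-only | $1$ | $\Omega(\min\{n,T\}^{1/4})$ | [AHSS25] |
| Fully dynamic | $1$ | $\Omega(\min\{\sqrt n,T^{1/4}\})$ | [ELMZ25, RS25] |
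| Fully dynamic | $1$ | $\tilde O(\min\{n,T^{1/3}\})$ | [RS25] |
| **Fully dynamic** | $3+\eta$ | $\operatorname{polylog}(nT)$ | Theorem 6.1 |
| **Fully dynamic, polylogarithmic degree** | $3/2+\eta$ | $\operatorname{polylog}(nT)$ | Corollary 7.3 |

**Maximum Matching (Section 6).** Our main result makes no assumption on the degrees or the arboricity.

**Theorem 1.1** (see Theorem 6.1). *A $(3+\eta,\zeta)$-approximation of the maximum matching size can be privately released in fully dynamic streams.*

**Rank and Packing Statistics (Section 7).** For matroids the factor is halved.

**Theorem 1.2** (see Theorem 7.1). *For every matroid on $U$, a $(3/2+\eta,\zeta)$-approximation of the rank of the current set can be privately released in fully dynamic streams.*

The same factor holds for the largest feasible subset under *any* downward-closed constraint, with a further additive term that is sublinear in the current number of items (Theorem 7.2).

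**Limitations.** The algorithms use exponential time and space, need $\delta>0$, and assume that the stream is fixed in advance, although it is revealed online. The exponent in (1) is large. We do not obtain factor $1+\eta$, and we prove no lower bound that excludes it.

## 2 Technical Overview

This section is informal. We write $k$ for the order of the optimum and ignore factors $k^{O(\eta)}$.

### 2.1 Challenges in Fully Dynamic Streams

**The Answer Changes Often.** Without deletions, the optimum grows by a constant factor only $O(\log n)$ times, so few private updates suffice. With deletions it can oscillate polynomially many times, and one long-lived edge may influence every oscillation.

**The Statistic Is Not a Sum.** Grouping edges dyadically by insertion time gives $O(\log T)$ groups that only lose edges. For linear queries, one adds up the groups' answers [QY25]. The matching numbers of the groups, however, determine that of their union only within a factor $O(\log T)$.

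**The Queries Are Private.** We could learn a public substitute for an old group by private multiplicative weights. The relevant queries ask for the optimum after the current young edges are added, so they are sensitive too. The learner may need about $k$ updates, and a young edge that appears in a constant fraction of them has too much influence on the substitute.

### 2.2 Detailed Description of Our Techniques

**Summaries.** We process groups from oldest to youngest, passing on a state of about $k$ bits. For matching, the state is a fractional vertex cover on $k$ hashed vertices. A group acts on it by Euclidean projection onto the group's covering constraints. This step is nonexpansive in $\ell_1$, moves little under deletions, and gives a 2-approximation for any number of groups.

**Learners.** Each group has a learner that keeps weights on possible states and publishes a few samples from them. It compares its samples with what its own group produces from the samples of the next older learner. A large discrepancy raises an *alarm* and triggers a weight update. There are about $k$ alarms in a *phase*, a period during which the group only loses edges.

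**Where Two Thirds Comes From.** Comparisons tolerate noise of order $k$, so an edge can take part in about $k^2$ alarms. It can therefore stay in one group for $k$ phases.

A younger edge that appears in $r$ updates changes the log-weights by about $r/k$. The learner publishes about $k$ samples per phase, so this is private if $k(r/k)^2\ll1$, that is, if $r\ll\sqrt k$. Thus each learner serves ages spanning a ratio of $k$, and the ages just below, spanning a ratio of $\sqrt k$, are discarded. On a logarithmic scale, two thirds of all ages are kept.

**A Virtual Clock.** This calculation assumes that alarms are evenly spaced, but they may come in bursts. We measure age on a clock that jumps forward after each alarm, which enforces the spacing. Because alarms are few, the jumps use only a small fraction of the clock's range.

## 3 Related Works

**Continual Release Model.** The fully dynamic lower bounds of [ELMZ25, RS25] follow the approach of [JKR+23] for distinct elements. Aamand, Chen and Silwal [ACS26] bypass additive lower bounds for distinct elements and $F_2$ in turnstile streams by allowing multiplicative error. Li, Wang and Ye [LWY26] study relative error for nonnegative updates. Qiu and Yi [QY25] answer linear queries under deletions, and [CDK+26] apply their mechanism to queries that have first been made public. Under the stronger item-level notion of privacy, the product of the multiplicative and additive errors for matching must be polynomial [AHSS25], so our theorem cannot extend to that notion.

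**Private Query Release.** Our learners use private multiplicative weights [HR10], run over entire states in the spirit of [RR10]. Their samples are draws from the exponential mechanism [MT07]. Hiding the queries as well as the data is the goal of analyst privacy [DNV12], and [HRU13] is the closest use of multiplicative weights for that purpose. Our privacy proof charges only for alarms, as in the sparse vector technique and target charging [DR14, CL23]. It uses moments of the privacy loss, as in [BS16].

**Non-Private Algorithms.** Grouping by insertion time goes back to [BS80]. Discarding a periodic set of levels is Baker's shifting technique [Bak94], applied here to ages. Vertex hashing appears in [AKLY16, CCE+16]. Our projection is a form of batched water-filling (compare [FN22]). The use of strong convexity to limit change under deletions is from decremental matching [JJST22].

## 4 Preliminaries

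### 4.1 Setting & Notation

A *stream* is a sequence $X_1,\dots,X_T$ of subsets of a finite public universe $U$, where $T,|U|\ge2$. The algorithm answers after seeing each $X_t$. For graphs, $U$ is the set of vertex pairs, $X_t$ is the current edge set, and $\mu(X_t)$ is its maximum matching size. Streams with one update per step are a special case.

An *occurrence* of an item is a maximal time interval during which the item is present. It is *live* at the times in that interval. We assume $\varepsilon,\eta\in(0,1]$ and $\delta,\beta\in(0,1/2]$.

### 4.2 Continual Release

**Definition 4.1.** Two streams are *neighbors* if one is obtained from the other by removing one item throughout one time interval in which it is present. An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-DP* if, for all neighbors $X,X'$ and all sets $O$ of output sequences,
$$\Pr[\mathcal A(X)\in O]\le e^\varepsilon\Pr[\mathcal A(X')\in O]+\delta.$$

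This covers replacing one update by an empty update [ELMZ25]. It also covers doing so for two consecutive updates of the same edge [RS25].

We say *occurrence-DP* when the inequality is required only for streams that differ by one whole occurrence. Neighbors are at most three such changes apart: remove the occurrence that contains the interval, then restore its at most two remaining pieces.

### 4.3 Tools

We use basic composition [DR14], under which the privacy parameters of independent mechanisms add. We also use the following standard facts.

- **Hoeffding.** If $g$ takes values in an interval of length $b$, then $\mathbb E e^{g}\le e^{\mathbb Eg+b^2/8}$. The mean of $q$ independent copies deviates from $\mathbb Eg$ by more than $a$ with probability at most $2e^{-2qa^2/b^2}$.
- **Chernoff.** A binomial variable of mean at most $m$ reaches $2m$ with probability at most $e^{-m/3}$.
- **Edmonds [Edm65].** Nonnegative edge weights are a convex combination of matchings if each vertex has load at most $1$ and each odd vertex set $Q$ spans weight at most $(|Q|-1)/2$.

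## 5 Private Release of Summaries

**Definition 5.1.** A *$(k,B)$-summary* consists of a state set $\mathcal Y$, an initial state $o$, a step map $\Phi:\mathcal Y\times2^U\to\mathcal Y$, a function $\operatorname{val}:\mathcal Y\to[0,k]$, and a symmetric function $d:\mathcal Y^2\to\mathbb R_{\ge0}$. The following must hold for all states $y,y'$, sets $S$ and items $e$.

- **(S1) Nonexpansion.** $|\operatorname{val}(y)-\operatorname{val}(y')|\le d(y,y')$ and $d(\Phi(y,S),\Phi(y',S))\le d(y,y')$.
- **(S2) Sensitivity.** $d(\Phi(y,S),\Phi(y,S\cup\{e\}))\le2$.
- **(S3) Small net.** There is $\mathcal N\subseteq\mathcal Y$ with $\ln|\mathcal N|\le kB$ such that every state is within distance $k/B$ of a member of $\mathcal N$.
- **(S4) Stability under deletions.** If $S_1\supseteq S_2\supseteq\cdots$, then $\sum_i d(\Phi(y,S_i),\Phi(y,S_{i+1}))^2\le k^2$.

For a sequence of sets $\mathbf S$, let $\operatorname{val}(y;\mathbf S)$ be the value of the state reached from $y$ by applying the sets in order. By (S1) and (S2),
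$$|\operatorname{val}(y;\mathbf S)-\operatorname{val}(y';\mathbf S)|\le d(y,y'),\qquad |\operatorname{val}(y;\mathbf S)-\operatorname{val}(y;\mathbf S')|\le2,\tag{2}$$
whenever $\mathbf S'$ differs from $\mathbf S$ by one item in one set.

**Theorem 5.2.** *There is an absolute constant $C$ with the following property. Let $p\ge7$ and*
$$B\ge C(p+\log T)^2\varepsilon^{-2}\log(1/(\delta\beta))$$
*be integers, and let $k=B^{2p}$. For every $(k,B)$-summary there is an online $(\varepsilon,\delta)$-occurrence-DP algorithm that releases $3p-1$ numbers $a_{t,c}$ at each time $t$. With probability at least $1-\beta$, for every $t$ there are sequences $\mathbf S_{t,c}$ of subsets of $X_t$ such that:*

1. *every item of $X_t$ appears in exactly $2p-11$ of the $3p-1$ sequences;*
2. *$|a_{t,c}-\operatorname{val}(o;\mathbf S_{t,c})|\le k/\sqrt B$ for every $c$.*

**Algorithm Intuition.** Each $c$ corresponds to a chain of learners. The oldest is compared with the true value on the kept items, and each later one is compared with its predecessor. The value of the youngest depends only on published samples, so it can be released. When no comparison raises an alarm, the errors telescope.

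**Analysis.** Appendix A.1 gives the algorithm. Appendices A.2 and A.3 prove privacy and accuracy.

## 6 Maximum Matching

**Theorem 6.1.** *There is an online $(\varepsilon,\delta)$-DP algorithm for fully dynamic graph streams whose outputs satisfy, with probability at least $1-\beta$,*
$$\frac{\mu(X_t)}{3+\eta}-\zeta\le\hat\mu_t\le\mu(X_t)\qquad\text{for all }t\in[T],$$
*with $\zeta$ as in (1).*

**Algorithm Intuition.** For geometrically increasing $k$, we hash the vertices into $k$ buckets and apply Theorem 5.2 to the projection summary. After subtracting its error bound, every released number is a lower bound on $\mu(X_t)$. We output the largest. The summary loses a factor $2$, and the discarded ages lose a factor close to $3/2$.

**Analysis.** The proof is in Appendix B.

## 7 Rank and Packing Statistics

**Theorem 7.1.** *Let $r$ be the rank function of a public matroid on $U$. There is an online $(\varepsilon,\delta)$-DP algorithm that, with probability at least $1-\beta$, releases a $(3/2+\eta,\zeta)$-approximation of $r(X_t)$ at all times.*

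For the graphic matroid, $r(X_t)$ is $n$ minus the number of connected components.

**Theorem 7.2.** *Let $\mathcal I\subseteq2^U$ be a public, nonempty, downward-closed family, and let $f(X)=\max\{|M|:M\subseteq X,\ M\in\mathcal I\}$. There is an online $(\varepsilon,\delta)$-DP algorithm that, with probability at least $1-\beta$, releases a*
$$\big(3/2+\eta,\ \zeta+220\,|X_t|^{1-\eta/200}\big)\text{-approximation}$$
*of $f(X_t)$ at all times.*

**Corollary 7.3.** *There is an online $(\varepsilon,\delta)$-DP algorithm that, with probability at least $1-\beta$, releases a $(3/2+\eta,\ \zeta+(2\Delta_t/\eta)^{O(1/\eta)})$-approximation of $\mu(X_t)$ at all times. Here $\Delta_t$ is the current maximum degree, and no bound on it is needed in advance.*

**Algorithm Intuition.** The state is the set of items seen so far. In a matroid it can be represented by a basis, and in general we represent it exactly while it is small. Only the discarded ages cause multiplicative loss.

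**Analysis.** The proofs are in Appendix C.

## 8 Conclusion & Future Work

Once a constant factor is allowed, deletions do not force polynomial additive error for matching size or rank. The main remaining question is whether factor $1+\eta$ is possible. Our factor $3/2$ comes from the discarded ages. Our factor $2$ comes from a small one-pass summary, and coincides with the single-pass semi-streaming barrier for finding a matching [AJX26]. It is also open whether a constant factor can be achieved in polynomial time, or with $\delta=0$.

## Appendix A. Proof of Theorem 5.2

### A.1 Detailed Algorithm Description

**Parameters.** The window width $A$, gap width $\Gamma$ and period $J$ are
$$A=2p-11,\qquad \Gamma=p+10,\qquad J=A+\Gamma=3p-1.$$
Also put
$$W=2p+6,\qquad D=W+J+\lceil\log_B(4T)\rceil,$$
$$\alpha=k/B,\qquad \sigma=k/B^2,\qquad q=B^3,\qquad R=2kB^3.$$
Since $p\ge7$, we have $\Gamma\le W\le J$. Since $D=O(p+\log T)$, a large enough $C$ ensures
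$$B\ge36D^2,\qquad B\ge336D\varepsilon^{-2}\ln(1/\delta),\qquad 6DB^D(T+1)^{2D+1}e^{-B}\le\beta.\tag{3}$$

**Clock and Levels.** The clock $\tau$ is an integer, initially $0$. A *$j$-block* is an interval $[iB^j,(i+1)B^j)$ with $i$ an integer. The operation $\mathrm{Advance}(j)$ moves $\tau$ to the start of the next $j$-block. If $\tau$ reaches $B^D$, the algorithm *halts* and releases zeros from then on.

Each occurrence is stamped with the clock value at its arrival. Its *level* is the largest $j$ for which its stamp and $\tau$ lie in different $j$-blocks. Thus
$$\text{the level is less than }j\iff\text{the stamp and }\tau\text{ lie in the same }j\text{-block}.\tag{4}$$

**Learners.** There is one learner for each $\ell\in\{W,\dots,D-1\}$. Its *window* $C_\ell$ is the set of items whose live occurrence has level in $[\ell,\ell+A)$. It keeps positive weights $w_\ell$ on $\mathcal N$ and a list $Z_\ell$ of $q$ states. To *redraw* $Z_\ell$ is to sample its entries independently with probabilities proportional to $w_\ell$. For $D\le\ell<D+J$, let $Z_\ell$ be the fixed list $(o)$.

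For $W\le\ell<D+J$, define
$$\Psi_\ell(y)=\operatorname{val}(y;C_{\ell-J},C_{\ell-2J},\dots),\qquad v_\ell=\operatorname*{avg}_{y\in Z_\ell}\Psi_\ell(y),$$
where the sequence includes only indices that are at least $W$. These quantities are always evaluated on the current windows. For every learner $\ell$,
$$v_{\ell+J}=\operatorname*{avg}_{y\in Z_{\ell+J}}\Psi_\ell(\Phi(y,C_\ell)).\tag{5}$$
The function $\Psi_\ell$ involves only occurrences of level less than $\ell-J+A=\ell-\Gamma$.

> **Algorithm 1.** At time $t$, stamp the new occurrences and call $\mathrm{Advance}(W+J)$. Then repeat the following *pass* until it releases an output.
>
> 1. Each learner $\ell$ starts a new *phase* if this is the first pass of the execution, or if $\tau$ lies in a different $\ell$-block than at the previous pass. To start a phase, set $w_\ell\equiv1$ and redraw $Z_\ell$.
> 2. For each learner $\ell$ and sign $s\in\{-1,1\}$, in a fixed order, toss a coin whose odds of heads to tails are
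> $$\exp\big((s(v_{\ell+J}-v_\ell)-5\alpha)/\sigma\big).$$
> Stop at the first heads, which is an *alarm* of $\ell$ with sign $s$.
> 3. If there was an alarm, do the following in order.
>    - Multiply each $w_\ell(y)$ by $\exp(s\Psi_\ell(y)/(kB))$.
>    - If the number of alarms in this phase of $\ell$ is a multiple of $R$, reset $w_\ell\equiv1$.
>    - Redraw $Z_\ell$.
>    - Call $\mathrm{Advance}(\ell-W)$.
> 4. If there was no alarm, release $a_{t,c}=v_c$ for $c=W,\dots,W+J-1$.

Every pass has a different clock value, so there are at most $B^D$ passes.

**Lemma A.1.** *In every execution:*

1. *learner $\ell$ has at most one alarm in each $(\ell-W)$-block;*
2. *during a phase of $\ell$, the list $Z_{\ell+J}$ is fixed and $C_\ell$ only loses items;*
3. *at every pass, each item of $X_t$ lies in exactly $A$ windows, whose indices are distinct modulo $J$.*

*Proof.* Part 1 holds because the alarm moves the clock out of that block.

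For part 2, the list $Z_{\ell+J}$ changes only at a new phase or an alarm of learner $\ell+J$. A new $(\ell+J)$-block is also a new $\ell$-block. An alarm calls $\mathrm{Advance}(\ell+J-W)$, which enters a new $\ell$-block because $J\ge W$. Either event therefore ends the phase of $\ell$. By (4), whether a live occurrence belongs to the window depends only on its stamp and the $\ell$-block of $\tau$. Occurrences that arrive during the phase have level less than $\ell$.

For part 3, the call to $\mathrm{Advance}(W+J)$ puts every level $j$ in $[W+J,D-1]$. The windows that contain level $j$ have indices $j-A+1,\dots,j$, and $A\le J$. ∎

### A.2 Privacy Guarantee

We first bound the cost of a single coin and of a single sample.

**Lemma A.2.** *Let $\lambda\ge1$.*

1. *Suppose $a,a'\in(0,1)$ have log-odds that differ by at most $\xi$, where $\lambda\xi\le1/5$. With $\kappa=5\lambda^2\xi^2$,*
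$$a\left(\frac a{a'}\right)^{\lambda}e^{-\kappa}+(1-a)\left(\frac{1-a}{1-a'}\right)^{\lambda}\le1.$$
2. *Suppose $P,P'$ are distributions with $P'\propto Pe^{g}$ and $|g|\le\omega$. Then $\mathbb E_P(P/P')^\lambda\le e^{\lambda^2\omega^2}$.*

*Proof.* For part 1, write $a'=ae^u/N$, where $|u|\le\xi$ and $N=1+a(e^u-1)$. The left side equals
$$N^\lambda\big(1+a(e^{-\lambda u-\kappa}-1)\big)\le\exp\Big(a\big[\lambda(e^u-1)+e^{-\lambda u-\kappa}-1\big]\Big).$$
We have $\kappa\le\lambda\xi$, and $e^x\le1+x+x^2$ for $|x|\le1$. So the bracket is at most $\lambda\xi^2-\kappa+4\lambda^2\xi^2\le0$.

For part 2, the expectation equals $(\mathbb E_Pe^g)^\lambda\,\mathbb E_Pe^{-\lambda g}$. By Hoeffding's lemma, this is at most $e^{(\lambda+\lambda^2)\omega^2/2}$. ∎

**Lemma A.3.** *Algorithm 1 is $(\varepsilon,\delta)$-occurrence-DP.*

*Proof.* The *transcript* is the sequence of all coin outcomes and all sampled states. It determines the outputs, because $\Psi_c=\operatorname{val}$ for $c<W+J$. A prefix of the transcript determines the current time, the clock, the phases, and the stamp assigned at each past time, without reference to the stream.

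Fix two streams that differ in one occurrence $u$, in either order. Let $P$ and $P'$ be their transcript distributions. These have the same finite support. Put $\lambda=2\ln(1/\delta)/\varepsilon\ge1$. We compare the next random choice under the two streams, given a common prefix.

*Coins.* Call a coin of learner $\ell$ *exposed* if $u$ is live and has level less than $\ell+A$. An unexposed coin has the same distribution under both streams.

For an exposed coin, $u$ lies in at most one of $C_\ell,C_{\ell-J},\dots$. By (2), it changes each of $v_{\ell+J}$ and $v_\ell$ by at most $2$. The log-odds therefore differ by at most $\xi=4/\sigma=4B^{2-2p}$, and (3) gives $\lambda\xi\le1/5$. Charge $5\lambda^2\xi^2$ if an exposed coin shows heads, and nothing if it shows tails.

By (4), all exposed coins of learner $\ell$ are tossed within one $(\ell+A)$-block. By Lemma A.1, at most $B^{A+W}=B^{4p-5}$ of them show heads. Their total charge is at most
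$$B^{4p-5}\cdot80\lambda^2B^{4-4p}=80\lambda^2/B.$$

*Samples.* An update of $w_\ell$ depends on $u$ only if $u$ has level less than $\ell-\Gamma$. All such updates occur in the $(\ell-\Gamma)$-block of the stamp of $u$, so there are at most $B^{W-\Gamma}=B^{p-4}$ of them. By (2), the log-weights under the two streams differ by at most
$$\omega=B^{p-4}\cdot\frac2{kB}=2B^{-p-5}.$$

Call a sample of learner $\ell$ *exposed* if it is drawn in Step 3, after $u$ has been stamped, while $\tau$ is in the $\ell$-block of that stamp. Weights are reset at each new phase, so every other sample has the same distribution under both streams. There are at most $qB^W=B^{2p+9}$ exposed samples. Charge $\lambda^2\omega^2$ for each. Their total charge is at most $4\lambda^2/B$.

*Composition.* For each random choice, take its conditional likelihood ratio, raise it to the power $\lambda$, and multiply by $e^{-\text{charge}}$. By Lemma A.2, this factor has conditional expectation at most $1$ under $P$. Hence the product of all these factors has expectation at most $1$.

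The total charge over all learners is at most $84D\lambda^2/B$ on every transcript. Using (3),
$$\mathbb E_P(P/P')^\lambda\le e^{84D\lambda^2/B}\le1/\delta.$$
By Markov's inequality, $P/P'>e^\varepsilon$ has $P$-probability at most $e^{-\lambda\varepsilon}/\delta=\delta$. The lemma follows. ∎

### A.3 Approximation Guarantee

Fix the stream. The functions $\Psi_\ell$ depend on earlier samples through the clock, so we need concentration for a fixed family that contains all of them.

Let $\mathcal F$ consist of the functions $y\mapsto\operatorname{val}(y;S_1,\dots,S_m)$ of the following form. Choose a time $t$ and $m\le D$ time intervals, possibly empty. Let $S_i$ be the items of $X_t$ whose live occurrence began in the $i$-th interval. Then $|\mathcal F|\le(T+1)^{2D+1}$. By (4), a window corresponds to an interval of stamps, and stamps increase with time. So every $\Psi_\ell$ that can arise belongs to $\mathcal F$.

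**Lemma A.4.** *With probability at least $1-\beta$, both of the following hold throughout the execution.*

- **(E1)** *Every coin that shows heads has $s(v_{\ell+J}-v_\ell)\ge4\alpha$. Every coin that shows tails has $s(v_{\ell+J}-v_\ell)\le6\alpha$.*
- **(E2)** *For every redrawn list and every $\psi\in\mathcal F$, the average of $\psi$ over the list is within $\alpha$ of its mean under the distribution from which the list was drawn.*

*Proof.* There are at most $2DB^D$ coins. Given the past, each violates (E1) with probability at most $e^{-\alpha/\sigma}=e^{-B}$.

There are at most $2DB^D$ lists. Given the past, each violates (E2) with probability at most $2|\mathcal F|e^{-2q\alpha^2/k^2}=2|\mathcal F|e^{-2B}$. A union bound and (3) complete the proof. ∎

Assume (E1) and (E2) from now on.

**Lemma A.5.** *Every phase of a learner contains at most $2B^{W-1}$ of its alarms.*

*Proof.* Fix a phase of learner $\ell$. The list $Z=Z_{\ell+J}$ is fixed during this phase. Define
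$$\bar d(S,S')=\operatorname*{avg}_{y\in Z}d(\Phi(y,S),\Phi(y,S')).$$
Divide the alarms of the phase into consecutive *rounds* of $R$ alarms each, the last possibly incomplete. Every round starts with $w_\ell\equiv1$.

Consider a complete round. At its $i$-th alarm, let $S_i$ be the window, $\psi_i$ the function $\Psi_\ell$, $s_i$ the sign, and $\pi_i$ the normalized weights before the update. We claim that $\bar d(S_1,S_i)>\alpha$ for some $i$.

Suppose not. Let $\pi$ be the distribution obtained by picking a uniform entry $y$ of $Z$ and rounding $\Phi(y,S_1)$ to a member of $\mathcal N$ within distance $\alpha$. By (2) and (5), at the $i$-th alarm we have $|v_{\ell+J}-\mathbb E_\pi\psi_i|\le2\alpha$. By (E2), $|v_\ell-\mathbb E_{\pi_i}\psi_i|\le\alpha$. Together with (E1), these give
$$s_i(\mathbb E_\pi\psi_i-\mathbb E_{\pi_i}\psi_i)\ge\alpha.$$

Put $g_i=s_i\psi_i/(kB)$. This function takes values in an interval of length $1/B$, and $\mathbb E_\pi g_i-\mathbb E_{\pi_i}g_i\ge1/B^2$. By Hoeffding's lemma and (S3),
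$$\sum_{i=1}^R\mathbb E_\pi g_i\le\ln\sum_{y\in\mathcal N}e^{\sum_i g_i(y)}=\ln|\mathcal N|+\sum_{i=1}^R\ln\mathbb E_{\pi_i}e^{g_i}\le kB+\sum_{i=1}^R\mathbb E_{\pi_i}g_i+\frac R{8B^2}.$$
Thus $R\le\frac87kB^3$, which contradicts $R=2kB^3$. This proves the claim.

Now suppose the phase has $m\ge1$ complete rounds, and take the pair $(S_1,S_i)$ given by the claim from each. By Lemma A.1, these $2m$ sets form a decreasing sequence. Apply (S4) to each $y\in Z$, average, and use Jensen's inequality. This gives $m\alpha^2<k^2$, so $m\le B^2-1$. The phase therefore has at most $B^2R=2B^{2p+5}=2B^{W-1}$ alarms. ∎

**Lemma A.6.** *The algorithm does not halt.*

*Proof.* While $\tau<B^D$, learner $\ell$ has at most $B^{D-\ell}$ phases, and each of its alarms advances the clock by at most $B^{\ell-W}$. By Lemma A.5, its alarms advance the clock by at most $2B^{D-1}$ in total. All learners together contribute at most $2DB^{D-1}\le B^D/2$. The $T$ time steps contribute at most $TB^{W+J}\le B^D/4$. So the clock never reaches $B^D$. ∎

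*Proof of Theorem 5.2.* Privacy is Lemma A.3. By Lemma A.6, every time step ends with a pass that has no alarm. At this pass, (E1) gives $|v_{\ell+J}-v_\ell|\le6\alpha$ for every learner.

Let $\mathbf S_{t,c}$ list the windows $C_\ell$ with $\ell\equiv c\pmod J$, in decreasing order of $\ell$. Part 1 of the theorem follows from Lemma A.1.

For the index $\ell^*\in[D,D+J)$ congruent to $c$, we have $v_{\ell^*}=\operatorname{val}(o;\mathbf S_{t,c})$. Telescoping from $\ell^*$ down to $c$ and using (3),
$$|a_{t,c}-\operatorname{val}(o;\mathbf S_{t,c})|\le6D\alpha\le k/\sqrt B.\qquad∎$$

## Appendix B. Proof of Theorem 6.1

### B.1 Combining Scales

This step is shared by all our applications. Put $p=\lceil48/\eta\rceil$ and
$$B_0=\left\lceil C'(p+\log(T|U|))^5\varepsilon^{-2}\log(1/(\delta\beta))\right\rceil,\qquad B_{i+1}=\lceil(1+1/p)B_i\rceil,\qquad k_i=B_i^{2p},$$
where $C'$ is a large absolute constant. Set $\zeta=k_0$, which has the form (1).

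We use the scales up to the first one with $k_i\ge8p|U|$. Since $B_i\ge p$, we have $4\le k_{i+1}/k_i\le e^4<55$. So there are at most $I=\lceil2+\log_4(8p|U|)\rceil$ scales.

We may assume $\sqrt{B_0}\ge880p^2$. If $\zeta<x\le|U|$, then the first scale with $k_i\ge8px$ satisfies
$$8px\le k_i\le440px,\qquad 2k_i/\sqrt{B_i}\le x/p.\tag{6}$$

Write $\bigcup\mathbf S$ for the union of the sets in $\mathbf S$.

**Lemma B.1.** *Let $f:2^U\to\mathbb R_{\ge0}$ be monotone. Suppose each scale has a $(k_i,B_i)$-summary with $\operatorname{val}_i(o;\mathbf S)\le f(\bigcup\mathbf S)$ for all $\mathbf S$. Then there is an online $(\varepsilon,\delta)$-DP algorithm whose outputs satisfy the following for all $t$, with probability at least $1-\beta/2$.*

1. *$0\le\hat f_t\le f(X_t)$.*
2. *For every scale $i$ and every $M\subseteq X_t$, there is a sequence $\mathbf S$ of subsets of $X_t$ with*
$$\Big|M\cap\bigcup\mathbf S\Big|\ge\Big(\frac23-\frac4p\Big)|M|\qquad\text{and}\qquad\hat f_t\ge\operatorname{val}_i(o;\mathbf S)-\frac{2k_i}{\sqrt{B_i}}.$$

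*Proof.* Run Theorem 5.2 independently at every scale, with parameters $\varepsilon/(3I)$, $\delta/(9I)$ and $\beta/(2I)$. The choice of $B_0$ meets its hypothesis. Release
$$\hat f_t=\max\Big\{0,\ \max_{i,c}\big(a^{(i)}_{t,c}-k_i/\sqrt{B_i}\big)\Big\}.$$

By composition, this is $(\varepsilon/3,\delta/9)$-occurrence-DP. Applying that guarantee three times gives $(\varepsilon,\delta)$-DP, because $1+e^{\varepsilon/3}+e^{2\varepsilon/3}<9$.

Suppose all runs are accurate. Part 1 follows from the bound on $\operatorname{val}_i$ and the monotonicity of $f$. For part 2, averaging over $c$ shows that some $\mathbf S_{t,c}$ contains at least a fraction $(2p-11)/(3p-1)\ge2/3-4/p$ of $M$. ∎

### B.2 The Projection Summary

Fix a map $h$ from the vertices to $[k]$. For an edge set $S$, let $h(S)$ be its image on $[k]$, with loops dropped and parallel edges merged. For an edge $e$ on $[k]$, let $\chi_e\in\{0,1\}^k$ indicate its two endpoints. Define
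$$\mathcal Y=[0,1]^k,\qquad o=0,\qquad d(y,y')=\|y-y'\|_1,\qquad\operatorname{val}(y)=\tfrac12\|y\|_1.$$
Let $\Phi(y,S)$ be the Euclidean projection of $y$ onto the nonempty polyhedron
$$K(S)=\{z\in\mathbb R^k:\langle\chi_e,z\rangle\ge1\text{ for all }e\in h(S)\}.$$
The optimality conditions for $z=\Phi(y,S)$ give multipliers $x_e\ge0$ with
$$z=y+\sum_{e\in h(S)}x_e\chi_e,\qquad x_e>0\implies\langle\chi_e,z\rangle=1.\tag{7}$$
In particular, $z\ge y\ge0$. A coordinate that increases is an endpoint of an edge with $\langle\chi_e,z\rangle=1$, so it is at most $1$. Hence $z\in\mathcal Y$, and every $x_e\le1$.

**Lemma B.2.** *This is a $(k,B)$-summary for every positive integer $B$.*

*Proof.* Let $S'\subseteq S$, $z=\Phi(y,S)$ and $z'=\Phi(y',S')$, with multipliers $x$ and $x'$. Let $b\in\{-1,0,1\}^k$ be the sign vector of $z-z'$. By (7),
$$\|z-z'\|_1=\langle b,y-y'\rangle+\sum_{e\in h(S)}x_e\langle b,\chi_e\rangle-\sum_{e\in h(S')}x'_e\langle b,\chi_e\rangle.$$
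Take $e\in h(S')$. If $x_e>0$, then $\langle\chi_e,z-z'\rangle\le0$. Two reals with a nonpositive sum have signs with a nonpositive sum, so $\langle b,\chi_e\rangle\le0$. Symmetrically, $x'_e>0$ implies $\langle b,\chi_e\rangle\ge0$. Each edge of $h(S)\setminus h(S')$ contributes at most $2$. Therefore
$$\|z-z'\|_1\le\|y-y'\|_1+2|S\setminus S'|.$$
Since $\operatorname{val}$ is 1-Lipschitz, this proves (S1) and (S2).

For (S3), use the grid $\{0,1/B,\dots,1\}^k$. Its log-size is $k\ln(B+1)\le kB$.

For (S4), let $z_i=\Phi(y,S_i)$. Since $z_i\in K(S_{i+1})$, the projection inequality gives
$$\|z_i-z_{i+1}\|_2^2\le\|z_i-y\|_2^2-\|z_{i+1}-y\|_2^2.$$
The right sides sum to at most $\|z_1-y\|_2^2\le k$. By Cauchy–Schwarz, $\sum_i\|z_i-z_{i+1}\|_1^2\le k^2$. ∎

**Lemma B.3.** *For every sequence $\mathbf S$, with $H=h(\bigcup\mathbf S)$,*
$$\mu(H)/2\le\operatorname{val}(o;\mathbf S)\le\mu(H)\le\mu\big(\textstyle\bigcup\mathbf S\big).$$

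*Proof.* Let $z$ be the final state, and let $x_e$ be the sum of the multipliers of $e$ over all steps. Then $z=\sum_ex_e\chi_e$ and $\operatorname{val}(z)=\sum_ex_e$.

Coordinates never decrease, so $\langle\chi_e,z\rangle\ge1$ for every edge of $H$. Summing over a maximum matching gives $\|z\|_1\ge\mu(H)$, which is the first inequality.

For the second, we check Edmonds' conditions for $x$. The vertex loads are the coordinates of $z$, so they are at most $1$. Let $Q$ be an odd set that spans positive weight. Consider the last step that gives a positive multiplier to an edge $e$ inside $Q$, and let $\tilde z$ be the state after that step. All the weight inside $Q$ has been placed by then, and $\langle\chi_e,\tilde z\rangle=1$. Hence
$$2\sum_{e'\subseteq Q}x_{e'}\le\sum_{j\in Q}\tilde z_j\le1+(|Q|-2)=|Q|-1.$$
So $x$ is a convex combination of matchings, and $\sum_ex_e\le\mu(H)$.

Finally, choosing one preimage for each edge of a matching in $H$ gives a matching in $\bigcup\mathbf S$. ∎

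### B.3 Privacy and Approximation Guarantees

At each scale, choose a uniformly random map $h_i$ to $[k_i]$, independently of the stream. By Lemmas B.2 and B.3, Lemma B.1 applies with $f=\mu$ for every choice of these maps. This gives privacy and the upper bound $\hat\mu_t\le\mu(X_t)$.

For the lower bound, fix $t$ and write $\mu=\mu(X_t)$. There is nothing to prove if $\mu\le\zeta$. Otherwise take the scale $i$ given by (6) for $x=\mu$, and fix a maximum matching of $X_t$.

Reveal the images of its $2\mu$ endpoints one at a time. Call an endpoint *bad* if its image equals that of an earlier endpoint. Given the past, this happens with probability at most $2\mu/k_i$. So the number of bad endpoints is dominated by a binomial variable of mean $4\mu^2/k_i\le\mu/(2p)$. It is less than $\mu/p$, except with probability
$$e^{-\mu/(6p)}\le e^{-k_0/(6p)}\le\beta/(2T).$$
With probability at least $1-\beta$, this holds for every such $t$ and the conclusions of Lemma B.1 hold as well.

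Let $M$ be the set of matching edges with no bad endpoint. Then $|M|\ge(1-1/p)\mu$, and all endpoints of $M$ have distinct images. Every subset of $M$ therefore maps to a matching of the same size. Lemma B.1, Lemma B.3 and (6) give
$$\hat\mu_t\ge\frac12\Big(\frac23-\frac4p\Big)\Big(1-\frac1p\Big)\mu-\frac\mu p\ge\Big(\frac13-\frac4p\Big)\mu\ge\frac{\mu}{3+\eta},$$
where the last step uses $4/p\le\eta/12$. ∎

## Appendix C. Proofs of Theorems 7.1 and 7.2 and Corollary 7.3

Both summaries have $\mathcal Y=2^U$, $o=\varnothing$ and $\Phi(y,S)=y\cup S$. Their net consists of the sets with at most $k$ items. Its log-size is at most $k\ln(|U|+1)\le kB$ for $B\ge B_0$.

### C.1 Matroid Rank

Let $r_k=\min\{r,k\}$. This is the rank function of the truncated matroid, so it is submodular. Define
$$\operatorname{val}=r_k,\qquad d(y,y')=\max\{r_k(y\cup y')-r_k(y),\ r_k(y\cup y')-r_k(y')\}.$$

- **(S1)** Monotonicity gives $|r_k(y)-r_k(y')|\le d(y,y')$. By submodularity, adding $S$ to both states increases neither term in the maximum.
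- **(S2)** One item changes the rank by at most $1$.
- **(S3)** Every set is at distance $0$ from each of its bases in the truncated matroid.
- **(S4)** For nested states, $d$ is the difference of their ranks. These differences sum to at most $k$, so their squares sum to at most $k^2$.

We have $\operatorname{val}(o;\mathbf S)=r_k(\bigcup\mathbf S)$, so Lemma B.1 applies with $f=r$.

The lower bound is trivial if $r(X_t)\le\zeta$. Otherwise, take the scale in (6) for $x=r(X_t)$, and let $M$ be a basis of $X_t$. Subsets of $M$ are independent and have size at most $k_i$. Hence the output is at least
$$\Big(\frac23-\frac5p\Big)r(X_t)\ge\frac{r(X_t)}{3/2+\eta}.$$
This proves Theorem 7.1. ∎

### C.2 Downward-Closed Families

Put $\rho(y)=\max\{k-|y|,0\}$, and define
$$\operatorname{val}(y)=\min\{f(y),\rho(y)\},\qquad d(y,y')=\min\{|y\triangle y'|,\ \rho(y)+\rho(y')\}.$$

- **(S1)** Both $f$ and $\rho$ change by at most $1$ per item, and $0\le\operatorname{val}\le\rho$. So $|\operatorname{val}(y)-\operatorname{val}(y')|$ is bounded by both terms of the minimum. Adding $S$ to both states increases neither term.
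- **(S2)** The symmetric difference has size at most $1$.
- **(S3)** A set with more than $k$ items is at distance $0$ from each of its $k$-item subsets.
- **(S4)** If $y\supseteq y'$, then $d(y,y')\le\rho(y')-\rho(y)$. To see this, use the first term of the minimum when $|y|\le k$, and the second term otherwise. Distances along a decreasing sequence therefore sum to at most $k$.

Since $\operatorname{val}\le f$, Lemma B.1 applies.

At time $t$, take the first scale with $k_i\ge2|X_t|$. At this scale, $\operatorname{val}(y)=f(y)$ for every $y\subseteq X_t$. Let $M$ be a largest feasible subset of $X_t$. Its subsets are feasible, so
$$\hat f_t\ge\Big(\frac23-\frac4p\Big)f(X_t)-2k_i^{1-1/(4p)}\ge\frac{f(X_t)}{3/2+\eta}-2k_i^{1-1/(4p)}.$$
If $i=0$, the last term is at most $\zeta$. Otherwise $k_i\le110|X_t|$. Since $4p\le200/\eta$, the last term is then at most $220|X_t|^{1-\eta/200}$. This proves Theorem 7.2. ∎

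### C.3 Low-Degree Graphs

Apply Theorem 7.2 to the family of matchings, with parameter $\eta/2$, and write $\mu=\mu(X_t)$. The endpoints of a maximum matching cover all edges, so $|X_t|\le2\Delta_t\mu$. The extra additive term is thus at most $440\Delta_t\mu^{1-\eta/400}$.

If $\mu\ge(8800\Delta_t/\eta)^{400/\eta}$, this term is at most $\eta\mu/20$, and
$$\frac1{3/2+\eta/2}-\frac\eta{20}\ge\frac1{3/2+\eta}.$$
Smaller values of $\mu$ are absorbed by the additive error. This proves Corollary 7.3. ∎
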